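\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\K}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
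\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spc}{\operatorname{sp}}

\title[Stable rationality of weighted hypersurfaces]{Stable rationality of weighted hypersurfaces of arbitrary dimension and index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide the rationality and the stable rationality of a very general quasi-smooth weighted hypersurface of degree $d$ whenever one weight is $1$ and eight weights are at most $d/7$.
There is no condition on the other weights, and no upper bound on the dimension or the Fano index.
Such a hypersurface is either rational by a projection or not retract rational.
Thus the numerical criterion found by Okada for orbifold Fano $3$-folds remains valid for all these families.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the (stable) rationality of weighted hypersurfaces of high dimension.
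We study it by combining the specialization of rational curves with a calculation of $0$-cycles on cubic hypersurfaces over non-closed fields.
We begin with the background.
The ground field is $\mbC$ unless stated otherwise.

A variety $X$ is {\it stably rational} if $X \times \mbP^m$ is rational for some $m$.
It is {\it retract rational} if the identity of some dense open subset of $X$ factors through an open subset of an affine space.
Stably rational varieties are retract rational.

Let $X = X_d \subset \mbP (a_0,\dots,a_{n+1})$ be a hypersurface of degree $d$, where $a_0 \le \cdots \le a_{n+1} < d$.
We assume that $X$ is {\it quasi-smooth}, that is, its affine cone is smooth away from the origin.
If
\begin{equation} \label{eq:crit}
d < 2 a_{n+1} \quad \text{or} \quad d = 2 a_{n+1} = 2 a_n,
\end{equation}
then the equation of $X$ is linear in a suitable coordinate, and $X$ is rational.
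Okada \cite{Okada} went through the $130$ families of terminal Fano $3$-folds of this kind.
He proved that, apart from the cubic $3$-folds, a very general member is stably rational only when \eqref{eq:crit} holds.
The cubic $3$-folds were later settled by Engel, de Gaay Fortman and Schreieder \cite{EGFS}.
For higher dimensions Okada posed the following problem.

\begin{Question}[{\cite[Question 1.3]{Okada}}] \label{question}
Can a very general orbifold Fano hypersurface of dimension $n \ge 3$ be rational without satisfying \eqref{eq:crit}?
Can it be stably rational without being rational?
\end{Question}

Esser \cite{Esser} constructed rational terminal examples of high dimension which violate \eqref{eq:crit}.
So the criterion can only hold under some hypothesis on the weights.

For ordinary hypersurfaces, the specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} led to the bounds of Totaro \cite{Totaro} and Schreieder \cite{Schreieder}, in which the degree grows with the dimension.
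Recently Hotchkiss \cite{Hotchkiss} proved stable non-rationality in all dimensions for $d \ge 5$, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} did so for $d = 4$.
For weighted hypersurfaces, Okada \cite{Okada2} treated smooth ones whose index is small, by Koll\'ar's reduction modulo $p$ \cite{Kollar}.
A difficulty specific to the weighted case is that nearly all the weights may exceed $d/4$.
The equation is then at most cubic in nearly all the variables.

Our main theorem says that a fixed number of small weights suffices for the criterion, whatever the other weights are.

\begin{Thm} \label{mainthm1}
Let $X = X_d \subset \mbP (a_0,\dots,a_{n+1})$, $1 = a_0 \le \cdots \le a_{n+1} < d$, be a very general quasi-smooth hypersurface of dimension $n \ge 3$.
Assume one of the following.
\begin{enumerate}
\item[(A)] $n \ge 6$ and $d \ge 7 a_7$.
\item[(B)] $n \ge 4$ and $d \ge 10 a_5$.
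\item[(C)] $d \ge 7 a_3$, and none of the numbers $d - 2 a_i$ is equal to $a_2$ or $a_3$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item The condition \eqref{eq:crit} holds.
\item $X$ is rational.
\item $X$ is stably rational.
\item $X$ is retract rational.
\end{enumerate}
\end{Thm}

Hence both parts of Question \ref{question} have a negative answer for these families.
They include all families of degree $d \ge 7$ with eight weights equal to $1$, and all families of even degree $d \ge 8$ with four weights equal to $1$.
We do not assume that $X$ is terminal.

With a larger, but still fixed, supply of small weights we can replace $d/7$ by $d/4$.

\begin{Thm} \label{mainthm2}
Let $X = X_d \subset \mbP (a_0,\dots,a_{n+1})$, $1 = a_0 \le \cdots \le a_{n+1}$, be a very general quasi-smooth hypersurface.
Suppose that $d \ge 2 a_{n+1} + 2$ and
\[
\# \{\, i \mid a_i \le d/4 \,\} \ge \# \{\, i \mid a_i \ge 3d/8 \,\} + 102.
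\]
Then $X$ is not retract rational.
\end{Thm}

The same statement with $d/3$ in place of $d/4$ would include cubic hypersurfaces of high dimension.
Their stable rationality is open, and we do not decide it here.

We outline the proof.
In the variables of small weight we write down a complete intersection $W$ with trivial canonical class.
We degenerate $X$ so that the special fiber contains an open subset $U$ fibered over $W$ in affine cubics
\begin{equation} \label{eq:chain}
c_1 Y_1^2 + \cdots + c_{\rho} Y_{\rho}^2 + U_1 + \sum_{i=1}^{N-2} U_i^2 U_{i+1} + t (U_{N-1}^3 + U_N^3) = 0,
\end{equation}
where $t$ and the $c_j$ are functions on $W$.
Quasi-smoothness is what allows us to place every other variable in this equation without exceeding the degree $d$.
Since $W$ is not uniruled, limits of rational curves through the generic point of $U$ stay in a fiber.
So if $X$ is retract rational, the generic point of \eqref{eq:chain} is rationally equivalent to zero.
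We rule this out by induction on $N$.
Each step of the induction uses a new parameter, but a rescaling of the variables absorbs all of them into the single coefficient $t$.
For this reason the dimension of $W$ need not grow with $n$.

Several ingredients have precedents.
Cubics over iterated Laurent series fields are studied by specialization in \cite{CL,CT}.
Lemma \ref{lem:support} is a variant of Voisin's argument on the essential $\CH_0$-dimension of cubics \cite{Voisin2}.
The use of quadratic forms with monomial coefficients follows \cite{Schreieder}, and non-rational strata of degenerations are exploited in \cite{NO}.
Unequal weights on the normal directions of a subvariety, and the products of minors in Section \ref{sec:quartic}, come from \cite{BBPZ}.

Section \ref{sec:prelim} states the condition under which we prove non-rationality.
Section \ref{sec:cubic} treats $0$-cycles on \eqref{eq:chain}, and Section \ref{sec:degen} constructs the degeneration.
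The theorems are proved in Section \ref{sec:wh}, and Section \ref{sec:ex} gives examples.

\section{Preliminaries} \label{sec:prelim}

All fields have characteristic $0$.

\subsection{Very general members}

We call a weighted hypersurface over an algebraically closed field {\it very general} if the coefficients of its equation are algebraically independent over $\mbQ$.
For given weights and degree, all of these are base changes of one variety over an algebraically closed field.
Retract rationality is unaffected by an extension of algebraically closed fields, as one sees by spreading out.
Hence, if one very general member is retract rational, then so are all of them, over any algebraically closed field.

\subsection{Zero-cycles modulo a quadratic form}

Let $\sigma$ be a nondegenerate quadratic form over a field $L$ and let $Q$ be the projective quadric $(\sigma = 0)$.
We allow $\sigma$ to have rank $0$ or $1$, and then $Q = \emptyset$.

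\begin{Def}
Let $V$ be a scheme of finite type over an extension field of $L$.
A $0$-cycle on $V$ is {\it negligible} if it lies in the subgroup generated by the cycles $2 [x]$ and $[\kappa' : \kappa (x)] [x]$, where $x$ is a closed point and $\kappa'$ is a finite extension of $\kappa (x)$ over which $\sigma$ is isotropic.
We denote by $\Ch_0 (V)$ the quotient of $\CH_0 (V)$ by the negligible cycles.
Equivalently,
\[
\Ch_0 (V) = \CH_0 (V)/\bigl( 2 \CH_0 (V) + \pr_* \CH_0 (V \times_L Q) \bigr).
\]
\end{Def}

If $\sigma$ is anisotropic, then every closed point of $Q$ has even degree by Springer's theorem \cite[Chapter VII]{Lam}.

For a scheme of finite type over a discrete valuation ring, there is a specialization map from $\CH_0$ of the generic fiber to $\CH_0$ of the special fiber \cite[Section 20.3]{Fulton}.
It commutes with proper push-forward, and it takes the generic point of a section to its special point.

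\begin{Lem} \label{lem:generic}
Let $V$ be a smooth geometrically integral variety over $L$ with generic point $\eta$, and let $c \in \CH_0 (V)$.
If $[\eta] = c$ in $\Ch_0 (V_{L (V)})$, then $[p] = c$ in $\Ch_0 (V_F)$ for every extension $F/L$ and every $p \in V (F)$.
\end{Lem}

\begin{proof}
The equality persists over $F (V)$.
A regular system of parameters at $p$ gives a sequence of discrete valuation rings leading from $F (V)$ to $F$.
We apply the corresponding specialization maps to $V$ and to $V \times Q$.
\end{proof}

\subsection{Framework of proof}

From now on $a_0 = 1$.
Let $x_0,\dots,x_{n+1}$ be the homogeneous coordinates.
Setting $x_0 = 1$ identifies the forms of degree $d$ with the polynomials in $x_1,\dots,x_{n+1}$ of weighted degree at most $d$.
Below, $\lambda$ is a parameter of weight $0$ and $\K$ is an algebraic closure of $\mbC (\lambda)$.

\begin{Cond} \label{cond}
There are variables $\xi_1,\dots,\xi_r$ among $x_1,\dots,x_{n+1}$, an integer $s$ with $1 \le s < r$, and polynomials $P_1,\dots,P_{r-s} \in \mbC [\lambda,\xi_1,\dots,\xi_r]$ with the following properties.
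\begin{enumerate}
\item For $\lambda = 0$, we have $P_j = \xi_{s+j} - (\text{a monomial in } \xi_1,\dots,\xi_{s+j-1})$.
We denote by $T$ the torus with coordinates $\xi_1,\dots,\xi_s$ defined by these equations.
\item The zero locus of the $P_j$ in $\mbA^r_{\K}$ is irreducible and not uniruled.
\item The $P_j$, together with the $n+1-r$ variables other than the $\xi_i$, can be listed as $y_1,\dots,y_{\rho},u_1,\dots,u_N$, where $\rho \ge 0$ and $N \ge 2$, so that the following hold.
\begin{enumerate}
\item[(a)] The polynomials $u_1$, $u_i^2 u_{i+1}$ $(1 \le i \le N-2)$, $\xi_1 u_{N-1}^3$ and $\xi_1 u_N^3$ have weighted degree at most $d$.
\item[(b)] There are monomials $c_j$ in $\xi_1,\dots,\xi_r$ and polynomials $G_j \in \mbC [\lambda,x_1,\dots,x_{n+1}]$ of weighted degree at most $d$ such that
\[
G_j \equiv c_j y_j^2 \mod (y_1,\dots,y_{j-1}) \qquad (1 \le j \le \rho).
\]
\item[(c)] The restrictions of $c_1,\dots,c_{\rho}$ to $T$ are pairwise distinct modulo squares.
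\end{enumerate}
\end{enumerate}
\end{Cond}

\begin{Prop} \label{prop:main}
Suppose that a very general $X_d \subset \mbP (1,a_1,\dots,a_{n+1})$ is quasi-smooth and that \emph{Condition \ref{cond}} holds.
Then $X_d$ is not retract rational.
\end{Prop}

The next two sections are devoted to the proof.

\section{Zero-cycles on cubic hypersurfaces} \label{sec:cubic}

We keep the field $L$ and the form $\sigma$ used to define $\Ch_0$.

\subsection{Adding squares}

\begin{Lem} \label{lem:square}
Let $V = (g = 0) \subset \mbA^m_L$ be a hypersurface, where $m \ge 2$, and let $q \in V (L)$ have non-zero class in $\Ch_0 (V)$.
Let $\varphi$ be either the form $y^2$, or the form $\sigma$ if $\sigma$ has positive rank.
Set $F = L (\!(\pi)\!)$ and
\[
U = (\pi \varphi (y) + g (u) = 0) \subset \mbA_F^{\operatorname{rank} \varphi} \times \mbA^m_F.
\]
Then the point $(0,q)$ has non-zero class in $\Ch_0 (U)$.
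\end{Lem}

\begin{proof}
Put $\mcO = L [\![\pi]\!]$.
Let $P$ be a closed point of an $F$-scheme on which the functions $u = (u_1,\dots,u_m)$ are defined.
Its residue field $F_P$ is complete for a normalized valuation $v_P$.
Let $\kappa_P$ be the residue field of $v_P$ and put $e_P = v_P (\pi)$.
If $u (P)$ is integral, with reduction the closed point $x \in \mbA^m_L$, we set
\[
\spc (P) = e_P [\kappa_P : \kappa (x)] [x] = \frac{[F_P : F]}{[\kappa (x) : L]} [x].
\]
Otherwise we set $\spc (P) = 0$.
Let $\spc_V (P)$ be the part of $\spc (P)$ supported on $V$.
These maps are compatible with push-forward of $0$-cycles.
If $\sigma$ is isotropic over $F_P$, then it is isotropic over $\kappa_P$.
Hence $\spc_V$ takes negligible cycles to negligible cycles.
Since $\spc_V (0,q) = [q]$, it is enough to show that $\spc_V$ takes cycles rationally equivalent to zero on $U$ to zero in $\Ch_0 (V)$.

Let $C \subset U$ be an integral closed curve and $\psi \in F (C)^{\times}$.
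In the regular projective model of $C$, let $C'$ be the open subset where $u$ is regular.
At a point $P \in C'$ not lying over $C$, the vector $y$ has a pole, while $\varphi (y) = - g/\pi$ does not.
So $\varphi$ is isotropic over $F_P$.
This forces $\varphi = \sigma$, and $\spc (P)$ is negligible.
It remains to prove that the part on $V$ of
\[
z = \sum_{P \in C'} \ord_P (\psi) \spc (P)
\]
vanishes in $\Ch_0 (V)$.

If $u$ maps $C$ to a closed point, then $C'$ is projective and $z = 0$, because a principal divisor has degree $0$.
So we may assume that $C' \to \mbA^m_F$ is finite.
If $g$ vanishes on $C$, then $z$ is the specialization of a cycle rationally equivalent to zero on $V_F$.
So we may also assume that $g \ne 0$ in $F (C)$.

Let $A$ be the integral closure of $\mcO [u_1,\dots,u_m]$ in $F (C)$.
Then $\Spec A$ is normal and finite over $\mbA^m_{\mcO}$, and its generic fiber is $C'$.
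For a prime $\mfp \subset A$ of height one, consider the tame symbol
\[
\partial_{\mfp} = (-1)^{\ord_{\mfp} (\psi) \ord_{\mfp} (g)} \, g^{\ord_{\mfp} (\psi)}/\psi^{\ord_{\mfp} (g)} \in \kappa (\mfp)^{\times}.
\]
At each closed point of the special fiber, the orders of the $\partial_{\mfp}$ add up to zero.
This is the reciprocity law on a two-dimensional local ring, see \cite[Section 1]{Kato}.
We push these relations forward to $\mbA^m_L$ and examine the terms.

A prime not containing $\pi$ is a point $P \in C'$.
It contributes only if $u (P)$ is integral, and then it contributes $v_P (\partial_P) [\kappa_P : \kappa (x)] [x]$.
If $\varphi$ is isotropic over $\kappa_P$, then this term and $\spc (P)$ are both negligible.
Suppose that $\varphi$ is anisotropic over $\kappa_P$.
Write $y = \varpi^c y'$, where $\varpi$ is a local parameter of $C'$ at $P$ and $y'$ is regular and non-zero at $P$.
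Then $\varphi (y' (P))$ is non-zero and has even valuation.
From $g = - \pi \varpi^{2 c} \varphi (y')$ we get, with $a = \ord_P (\psi)$,
\[
\partial_P = \pm \bigl( \pi \varphi (y' (P)) \bigr)^a \cdot (\varpi^a/\psi) (P)^{2 c}.
\]
Thus $v_P (\partial_P) \equiv a e_P \pmod 2$.
The primes not containing $\pi$ therefore contribute $z$, up to a negligible cycle.

A prime $\mfp$ containing $\pi$ defines a curve which is finite over a curve $\Gamma \subset \mbA^m_L$.
If $\Gamma \subset V$, its contribution is rationally equivalent to zero on $V$.
If $\Gamma \not\subset V$, then $\partial_{\mfp}$ is a power of $g$, so the contribution is a multiple of $V \cdot \Gamma$.
This is zero in $\CH_0 (V)$ since $\CH_1 (\mbA^m_L) = 0$.

Hence $z$ is the sum of a negligible cycle and a cycle rationally equivalent to zero on $V$.
The part on $V$ of a negligible cycle is negligible, and the lemma follows.
\end{proof}

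\subsection{Cycles on a hyperplane section}

\begin{Lem} \label{lem:support}
Let $Z \subset \mbP^{m+1}_L$ be a smooth cubic of dimension $m \ge 2$, let $H \subset Z$ be a smooth hyperplane section, and set $F = L (Z)$.
Then, for every $z \in \CH_0 (H_F)$, the image of $z$ in $\CH_0 (Z_F)/2$ comes from $\CH_0 (Z)$.
\end{Lem}

\begin{proof}
Let $\eta \in Z (F)$ be the generic point and $h$ the hyperplane class.
Let $\Gamma \subset (Z \times Z)_F$ be the closure of the graph of the birational involution which sends $a$ to the third point of $Z$ on the line through $\eta$ and $a$.

The pairs $(a,b)$ collinear with $\eta$ form a subvariety of codimension $m$ in $\mbP^{m+1} \times \mbP^{m+1}$.
Its class is $\Theta = \sum_{i+j=m} h_1^i h_2^j$ by the Porteous formula.
It meets $Z \times Z$ in $\Gamma$, in the diagonal $\Delta$, in $\eta \times Z$, in $Z \times \eta$, and in the pairs lying on a line of $Z$ through $\eta$.
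The lines on $Z$ form a family of dimension $2 m - 4$, so those through $\eta$ form a family of dimension at most $m-3$.
The last set therefore has dimension less than $m$ and gives no component.
A general line through $\eta$ meets $Z$ transversally, so the four components have multiplicity one.
Thus
\[
[\Gamma] = \Theta - [\Delta] - [\eta \times Z] - [Z \times \eta] \quad \text{in } \CH_m ((Z \times Z)_F).
\]

Let $\gamma$ be an $m$-cycle on $Z \times H$ whose restriction over the generic point of the first factor is $z$.
On $(Z \times Z)_F$ we have $\gamma \cdot [\eta \times Z] = \eta \times z$.
We also have $\gamma \cdot [Z \times \eta] = 0$ because $\eta \notin H$.
Hence
\[
\zeta := \gamma \cdot [\Gamma] = \zeta_0 - \eta \times z, \quad \text{where } \zeta_0 = \gamma \cdot (\Theta - [\Delta]) \text{ is defined over } L.
\]

We claim that $\deg \zeta_0$ is even.
Over $\overline{L}$, the cohomology class of $\Theta - 3 [\Delta]$ lies in $H^m_{\mathrm{prim}} (Z) \otimes H^m_{\mathrm{prim}} (Z)$.
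Primitive classes restrict to zero on $H$, because the Gysin map $H^m (H) \to H^{m+2} (Z)$ is injective.
So $\deg (\gamma \cdot \Theta) = 3 \deg (\gamma \cdot [\Delta])$, which proves the claim.

The class $\zeta$ is the push-forward of a $0$-cycle on a resolution of $\Gamma$, and such a cycle can be moved into any dense open subset.
For a general point $(a,b)$ of $\Gamma$ we have $a + b + \eta \sim h^m$.
It follows that
\[
(\pr_1)_* \zeta + (\pr_2)_* \zeta = (\deg \zeta) (h^m - [\eta]).
\]
Substituting $\zeta = \zeta_0 - \eta \times z$, we obtain
\[
z = (\pr_1)_* \zeta_0 + (\pr_2)_* \zeta_0 - (\deg \zeta) h^m + (\deg \zeta_0 - 2 \deg z) [\eta].
\]
The last coefficient is even, and the other terms are defined over $L$.
\end{proof}

\subsection{Chains}

Over any field in which $t$ and the $c_j$ are non-zero, the hypersurface \eqref{eq:chain} is geometrically integral and smooth.
Indeed, at a singular point the $Y_j$ vanish, and the Euler relation together with the equation gives $U_1 = 0$.
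But then the derivative with respect to $U_1$ is $1$.
Irreducibility is clear for $\rho \ge 1$, because a cubic polynomial is not a square.
For $\rho = 0$ it follows from the smoothness of the projective cubic $Z_0$ below.

\begin{Prop} \label{prop:chain}
Let $K = \mbC (z_1,\dots,z_s)$, $t = z_1$, and $N \ge 2$.
Let $c_1,\dots,c_{\rho}$ be monomials in the $z_i$ which are pairwise distinct modulo squares.
Let $U$ be the affine hypersurface \eqref{eq:chain} over $K$.
Then the generic point of $U$ has non-zero class in $\CH_0 (U_{K (U)})$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:generic}, applied with the form of rank $0$, it suffices to find an extension $F/K$ and a point of $U (F)$ with non-zero class in $\CH_0 (U_F)/2$.

Let $t_0,\dots,t_{N-2}$ be indeterminates and put $L_j = \mbC (z_2,\dots,z_s,t_j,\dots,t_{N-2})$.
Let $\sigma$ be the form $\sum c_i Y_i^2$ in which $z_1$ is replaced by $t_{N-2}$.
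It is anisotropic over $L_{N-2}$, since the leading monomials of its terms cannot cancel.
We define $\Ch_0$ by means of $\sigma$.
For $0 \le j \le N-1$ let
\[
Z_j = \Bigl( \sum_{i=j}^{N-2} t_i U_i^2 U_{i+1} + U_{N-1}^3 + U_N^3 = 0 \Bigr) \subset \mbP^{N-j},
\]
with coordinates $U_j,\dots,U_N$.
This cubic is smooth.
In fact, at a critical point the relations $U_i \, \partial/\partial U_i = 0$ show that all the monomials vanish.
The partial derivatives then give $U_N = U_{N-1} = \cdots = U_j = 0$ successively.
Note that $Z_{j+1}$ is the hyperplane section $(U_j = 0)$ of $Z_j$.

We prove the following by descending induction on $j = N-2,\dots,0$.
\begin{enumerate}
\item[$(*)_j$] The generic point of $V_j = Z_j \setminus Z_{j+1}$ has non-zero class in $\Ch_0$ of $V_j$ over $L_j (V_j)$.
\end{enumerate}

The plane cubic $E = Z_{N-2}$ has the rational point $o = (1\!:\!0\!:\!0)$.
It also has an automorphism $\omega$ of order $3$, which multiplies $U_N$ by a cube root of unity and has three geometric fixed points.
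Let $D = \Gamma_{\omega} - E \times o - o \times E$, where $\Gamma_{\omega}$ is the graph.
Then $D \cdot \Delta = 1$, and $D$ has degree $0$ on the fibers of both projections.
If $(*)_{N-2}$ fails, then $\Delta$ is rationally equivalent to a combination of such fibers, twice a cycle, and the push-forward of a $1$-cycle on $E \times E \times Q$.
Each of these has even intersection number with $D$, the last one by Springer's theorem.
This is a contradiction.

Suppose that $(*)_j$ holds and $j \ge 1$.
Write $V_j = (g = 0) \subset \mbA^{N-j}$.
The open subset $Z' = (U_j \ne 0)$ of $Z_{j-1}$ is defined by $t_{j-1} U_{j-1}^2 + g = 0$.
By Lemma \ref{lem:square}, there is a point $p$ of $Z'$ over $F = L_j (V_j) (\!(t_{j-1})\!)$ whose class in $\Ch_0 (Z'_F)$ is non-zero.
Assume that $(*)_{j-1}$ fails.
Then the generic point of $Z_{j-1}$ is equal in $\Ch_0$ to a cycle supported on $Z_j$.
By Lemma \ref{lem:support} it is equal to a cycle defined over $L_{j-1}$.
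By Lemma \ref{lem:generic}, all $F$-points of $Z_{j-1}$ then have the same class in $\Ch_0$.
In particular $p$ has the same class as $(1\!:\!0\!:\!\cdots\!:\!0)$, which lies outside $Z'$.
Restricting to $Z'$ gives a contradiction.
Thus $(*)_0$ holds.

Set $F = L_0 (V_0) (\!(\pi)\!)$.
By $(*)_0$ and Lemma \ref{lem:square}, the hypersurface
\[
\pi \sigma (Y) + t_0 U_1 + \sum_{i=1}^{N-2} t_i U_i^2 U_{i+1} + U_{N-1}^3 + U_N^3 = 0
\]
has an $F$-point with non-zero class in $\Ch_0$, hence in $\CH_0/2$.
When $\rho = 0$ we take instead $F = L_0 (V_0)$ and $\pi = 1$, and use $(*)_0$ directly.
Define
\[
\mu_0 = 1, \qquad \mu_{i+1} = \frac{\pi}{t_i \mu_i^2} \quad (0 \le i \le N-2), \qquad \mu_N = \mu_{N-1}.
\]
Replacing $U_i$ by $\mu_i U_i$ and dividing by $\pi$, we get
\[
\sigma (Y) + U_1 + \sum_{i=1}^{N-2} U_i^2 U_{i+1} + \theta (U_{N-1}^3 + U_N^3) = 0, \qquad \theta = \frac{\pi^2}{t_{N-2}^3 \mu_{N-2}^6}.
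\]
The elements $\theta,z_2,\dots,z_s$ are algebraically independent over $\mbC$, so $z_1 \mapsto \theta$ embeds $K$ in $F$.
Since $\theta/t_{N-2}$ is a square, $\sigma_F$ is isometric to the base change of $\sum c_i Y_i^2$ along this embedding.
The last hypersurface is therefore isomorphic to $U_F$.
\end{proof}

\section{General construction of a degeneration} \label{sec:degen}

\subsection{Special fibers over a non-uniruled base}

\begin{Lem} \label{lem:trap}
Let $k$ be an algebraically closed field and $R = k [\![\eps]\!]$.
Let $\mcU$ be an affine $R$-scheme of finite type which is smooth over $R$ along its special fiber $U$.
Assume that $U$ is integral and has a dominant morphism to a non-uniruled variety $W$ with $\dim W > 0$.
Assume also that the geometric generic fiber of $\mcU$ is integral and retract rational.
Set $F = k (U)$, let $p \in U (F)$ be the generic point, and let $U_w \subset U_F$ be the fiber over its image $w \in W (F)$.
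Then $[p] = 0$ in $\CH_0 (U_w)$.
\end{Lem}

\begin{proof}
After a finite extension of $R$, there are a dense open subset $X^{\circ}$ of the generic fiber and morphisms $X^{\circ} \to \Omega \to X^{\circ}$ composing to the identity, with $\Omega$ open in an affine space.
Let $\mcX$ be a projective closure of $\mcU$ over $R$, and choose $p' \in U (k)$.
By smoothness, $p$ and $p'$ lift to $F [\![\eps]\!]$-points of $\mcU$ whose generic points lie in $X^{\circ}$.
The line joining their images in $\Omega$ gives a morphism $\mbP^1_{F (\!(\eps)\!)} \to \mcX$ which takes $0$ and $\infty$ to these two points.

We now use the specialization of $R$-equivalence (cf.\ \cite{Kollar2}).
The induced rational map from $\mbP^1_{F [\![\eps]\!]}$ becomes a morphism after blowing up closed points.
At each stage the sections $0$ and $\infty$ are joined by a chain of copies of $\mbP^1_F$ meeting at $F$-points.
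Indeed, blowing up an $F$-point creates a copy of $\mbP^1_F$, and blowing up any other point does not affect the chain.
We obtain points $p = p_0, p_1,\dots,p_l = p'$ of the special fiber $\mcX_k$, all defined over $F$, and morphisms $f_i \colon \mbP^1_F \to (\mcX_k)_F$ with $f_i (0) = p_i$ and $f_i (\infty) = p_{i+1}$.

Suppose that $p_i \in U_w$, and let $B = f_i^{-1} (U_F)$.
The image of $B$ in $W_F$ contains $w$, which lies over the generic point of $W$.
As $W$ is not uniruled, this image is $w$ alone.
Thus $f_i$ restricts to a proper morphism $B \to U_w$.
Consider the divisor on $B$ of the coordinate of $\mbP^1$.
If $\infty \in B$, then $p_{i+1} \in U_w$ and $[p_i] = [p_{i+1}]$ in $\CH_0 (U_w)$.
If $\infty \notin B$, then $[p_i] = 0$.
The second case must occur for some $i$, because $p' \notin U_w$.
Hence $[p] = 0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Suppose that a very general $X_d$ is retract rational.
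It is integral since it is quasi-smooth.

Let $S \subset \mbA^1_{\lambda} \times \mbA^r$ be the open subset where $\xi_1 \cdots \xi_r$ and $\det (\partial P_j/\partial \xi_{s+i})$ do not vanish.
Let $W \subset S$ be the zero locus of the $P_j$.
It is smooth over $\mbA^1_{\lambda}$.
By Condition \ref{cond}.(1) its fiber over $\lambda = 0$ is $T$.
By (2) its geometric generic fiber $W_{\K}$ is integral and not uniruled.
Let $U \subset W \times \mbA^{\rho + N}$ be defined by \eqref{eq:chain} with $t = \xi_1$.
Then $U \to W$ is smooth with geometrically integral fibers.

We first realize $U_{\K}$ as a special fiber.
Set $R = \K [\![\eps]\!]$ and $w_j = 3^{\rho - j}$.
Let $\mcA$ be the closed subscheme of $S_{\K} \times \mbA^{n+1-r} \times \mbA^{\rho + N} \times \Spec R$ defined by
\[
y_j = \eps^{w_j} Y_j \quad (1 \le j \le \rho), \qquad u_i = \eps U_i \quad (1 \le i \le N).
\]
Its generic fiber is an open subset of the affine space with coordinates $x_1,\dots,x_{n+1}$.
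Its special fiber is $W_{\K} \times \mbA^{\rho + N}$, and $\mcA$ is smooth over $R$ along it by the Jacobian criterion.

Take a polynomial $\Phi$ of weighted degree at most $d$ with complex coefficients.
We choose these algebraically independent over the field generated by the coefficients of the $P_j$ and the $G_j$.
Put
\[
f = \sum_{j=1}^{\rho} \eps^{-2 w_j} G_j + \eps^{-1} u_1 + \eps^{-3} \Bigl( \sum_{i=1}^{N-2} u_i^2 u_{i+1} + \xi_1 (u_{N-1}^3 + u_N^3) \Bigr) + \eps \Phi.
\]
By (3a) and (3b), $f$ has weighted degree at most $d$.
By the choice of $\Phi$, it defines a very general $X_d$ over the algebraic closure of $\K (\!(\eps)\!)$.

For $i < j$ we have $w_i > 2 w_j$.
So (3b) shows that $\eps^{-2 w_j} G_j$ extends to a regular function on $\mcA$ which is congruent to $c_j Y_j^2$ modulo $\eps$.
Thus $f$ is regular on $\mcA$, and its reduction is the left-hand side of \eqref{eq:chain}.
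The scheme $\mcU = (f = 0) \subset \mcA$ therefore has special fiber $U_{\K}$ and is smooth over $R$ along it.
Its geometric generic fiber is a non-empty open subset of a very general $X_d$.
By Lemma \ref{lem:trap}, the tautological point of
\[
U \times_W \Spec \K (U_{\K})
\]
is rationally equivalent to zero.

Next we let $\lambda$ tend to $0$.
The rational equivalence just found is already defined when $\K$ is replaced by $\mbC (B)$, for some smooth curve $B$ finite over $\mbA^1_{\lambda}$.
Choose $b \in B$ over $0$.
The fiber of $U \times_{\mbA^1} B$ over $b$ is $U_T = U \times_W T$.
The local ring $A$ at its generic point is a discrete valuation ring with residue field $\mbC (U_T)$.
We specialize the tautological section of $U \times_W \Spec A$.
It follows that the generic point of the generic fiber of $U_T \to T$ is rationally equivalent to zero.
In view of (3c), this contradicts Proposition \ref{prop:chain}. \qed

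\section{Weighted hypersurfaces: rationality and stable non-rationality} \label{sec:wh}

In Theorem \ref{mainthm1}, the implication $(1) \Rightarrow (2)$ is the projection argument of \cite[Lemma 6.1]{Okada}, and $(2) \Rightarrow (3) \Rightarrow (4)$ holds for any variety.
So we assume throughout this section that \eqref{eq:crit} fails, as it also does in Theorem \ref{mainthm2}.
This means that $a_i \le d/2$ for all $i$, with equality for at most one $i$.
By Proposition \ref{prop:main}, it remains to verify Condition \ref{cond}.

\subsection{Variables of large weight}

We call $x_i$ {\it heavy} if $d/3 < a_i < d/2$.

\begin{Lem} \label{lem:partner}
There is an injective map which assigns to each heavy variable $x_i$ one of the variables $x_0,\dots,x_{n+1}$ of weight $d - 2 a_i$.
\end{Lem}

\begin{proof}
Fix $a$ with $d/3 < a < d/2$.
Let $\Pi \subset \mbA^{n+2}$ be the coordinate subspace of the variables of weight $a$.
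The equation of $X$ vanishes on $\Pi$ since $2 a < d < 3 a$.
Its derivative with respect to $x_j$ vanishes on $\Pi$ unless $d - a_j$ is a multiple of $a$.
As $d/2 \le d - a_j < d$, this happens only for $a_j = d - 2 a$.
By quasi-smoothness, these derivatives have no common zero on $\Pi \setminus \{0\}$.
So there are at least $\dim \Pi$ variables of weight $d - 2 a$.
\end{proof}

We fix such a map and call the image of $x_i$ its {\it partner}.
A partner has weight less than $d/3$.

\begin{Lem} \label{lem:order}
Take any set of heavy variables whose partners are different from $x_0$.
List them in order of non-increasing weight, each followed at once by its partner.
Continue the list with any polynomials of weighted degree at most $d/3$.
If $u,u'$ are consecutive terms of the list, then $u^2 u'$ has weighted degree at most $d$.
\end{Lem}

\begin{proof}
If $u$ is heavy, the degree is $d$.
If $u$ is the partner of $x_i$ and $u'$ is heavy, the degree is at most $2 (d - 2 a_i) + a_i < d$.
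In the remaining cases both $u$ and $u'$ have degree at most $d/3$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm1}}

We set $\xi_i = x_i$ for $1 \le i \le r$, and
\[
P_j = x_{s+j} - m_j + \lambda \tilde{P}_j \qquad (1 \le j \le r-s).
\]
Here $\tilde{P}_j \in \mbC [x_1,\dots,x_r]$ is a general polynomial of ordinary degree $e$.
The numbers $r,s,e$ and the monomials $m_j$ are given in Table \ref{table}.

\begin{table}[h]
\caption{The base of the special fiber}
\label{table}
\begin{tabular}{cccccc}
\hline
Case & $r$ & $s$ & $e$ & $m_1,\dots,m_{r-s}$ & Closure of $W_{\K}$ \\
\hline
(A) & $7$ & $3$ & $2$ & $x_1 x_2,\ x_1 x_3,\ x_2 x_3,\ x_3 x_4$ & $W_{2,2,2,2} \subset \mbP^7$ \\
(B) & $5$ & $3$ & $3$ & $x_1 x_2,\ x_1 x_3$ & $W_{3,3} \subset \mbP^5$ \\
(C) & $3$ & $1$ & $2$ & $x_1^2,\ x_1 x_2$ & $W_{2,2} \subset \mbP^3$ \\
\hline
\end{tabular}
\end{table}

Condition \ref{cond}.(1) is clear.
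After homogenization in degree $e$, the $P_j$ define a smooth complete intersection in $\mbP^r$ for $\lambda = \infty$, and hence also over $\K$.
It has positive dimension and trivial canonical class, so (2) holds.

We turn to (3).
In each case the hypothesis gives $(3 e + 1) a_r \le d$.
In particular $x_1,\dots,x_r$ are not heavy, each $P_j$ has weighted degree less than $d/3$, and each $x_1 P_j^3$ has weighted degree at most $d$.

As $y_1,\dots,y_{\rho}$ we take the following variables.
\begin{itemize}
\item Each heavy variable whose partner is one of $x_0,\dots,x_r$.
Its coefficient $c_j$ is that partner, where $x_0 = 1$.
\item The variable of weight $d/2$, if there is one.
Its coefficient is $1$.
\end{itemize}
Then (3b) holds with $G_j = c_j y_j^2$.
If $x_0$ is a partner, then $d$ is odd and no weight is $d/2$.
So the $c_j$ are distinct elements of $\{1,x_1,\dots,x_r\}$.
In cases (A) and (B), these monomials restrict to distinct square-free monomials on $T$.
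In case (C), the hypothesis says that $x_2$ and $x_3$ are not partners, so $c_j \in \{1,x_1\}$.
This proves (3c).

As $u_1,\dots,u_N$ we take first the other heavy variables with their partners, ordered as in Lemma \ref{lem:order}.
Next come those $x_i$ with $i > r$ which have not yet been used; they have weight at most $d/3$.
Last come $P_1,\dots,P_{r-s}$.
Since $r - s \ge 2$, the terms $u_{N-1}$ and $u_N$ are among the $P_j$.
So (3a) follows from Lemma \ref{lem:order} and the bound on $x_1 P_j^3$. \qed

\subsection{Proof of Theorem \ref{mainthm2}} \label{sec:quartic}

Since $d \ge 2 a_{n+1} + 2$, no weight is $d/2$ and $x_0$ is not a partner.
A partner of weight at most $d/4$ belongs to a variable of weight at least $3 d/8$.
So among $x_1,\dots,x_{n+1}$ there are $101$ variables of weight at most $d/4$ which are not partners.
Every polynomial of ordinary degree at most $4$ in them has weighted degree at most $d$.

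We reserve two of them as $u_{N-1}$ and $u_N$.
The other $99$ are the $\xi_i$.
We rename these $x_{ij}$, where $0 \le i,j \le 9$ and $(i,j) \ne (0,0)$.
We put $x_{00} = 1$, $v_i = x_{i0}$ and $v'_j = x_{0j}$.
For $1 \le k \le 5$ let
\[
q_k (v) = v_{4+k} - m_k + \lambda \tilde{q}_k (v),
\]
where $m_1,\dots,m_5$ are $v_1 v_2$, $v_1 v_3$, $v_1 v_4$, $v_2 v_3$, $v_2 v_4$, and the $\tilde{q}_k$ are general quadratic polynomials in $v_1,\dots,v_9$.
As the polynomials $P$ we take
\[
p_{ij} = x_{ij} - v_i v'_j \quad (1 \le i,j \le 9), \qquad q_k (v), \qquad q_k (v') \quad (1 \le k \le 5).
\]
After a suitable ordering, Condition \ref{cond}.(1) holds with $s = 8$.
The coordinates on $T$ are $\xi_1 = v_1, v_2,v_3,v_4,v'_1,\dots,v'_4$.
Over $\K$, the zero locus is open in the product of two smooth intersections of five quadrics in $\mbP^9$.
This product has trivial canonical class, so (2) holds.

The $u_i$ are the variables other than the $x_{ij}$.
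We order them as in Lemma \ref{lem:order}, with the two reserved variables last.
Then (3a) holds.

The $y$'s are the $p_{ij}$ in lexicographic order, followed by the $q_k (v)$ and the $q_k (v')$.
Modulo the $p$'s which precede $p_{ij}$, we have
\[
p_{ij} \, (x_{i-1,j-1} x_{ij} - x_{i,j-1} x_{i-1,j}) \equiv v_{i-1} v'_{j-1} \, p_{ij}^2.
\]
Let $b_k$ be the symmetric bilinear form in ten variables with $b_k (v,v) = q_k (v)$, where $v = (v_0,\dots,v_9)$.
Write $x_{\bullet j} = (x_{0j},\dots,x_{9j})$.
Modulo all the $p_{ij}$, we have
\[
b_k (v,x_{\bullet j}) \, b_k (v,x_{\bullet l}) \equiv v'_j v'_l \, q_k (v)^2
\]
for any $j,l$, and there is a symmetric formula for $q_k (v')$.
The left-hand sides have ordinary degree at most $4$, so (3b) holds for any choice of the indices $j,l$.

It remains to choose them so that (3c) holds.
On $T$, the functions $v_0,\dots,v_9$ represent ten of the sixteen square classes of monomials in $v_1,\dots,v_4$.
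Every one of the sixteen is represented by some product $v_j v_l$.
Let $\Sigma$ be the set of the nine classes of $v_0,\dots,v_8$.
We write square classes on $T$ as pairs, one entry for $v$ and one for $v'$.
The coefficients of the $p_{ij}^2$ run through $\Sigma \times \Sigma$ without repetition.
Choose five distinct classes $\delta_1,\dots,\delta_5$ among the seven outside $\Sigma$.
We give $q_k (v)^2$ a coefficient of class $(1,\delta_k)$, and $q_k (v')^2$ a coefficient of class $(\delta_k,1)$.
Then all the classes are distinct. \qed

\section{Examples and remaining cases} \label{sec:ex}

\begin{Ex}
For $l \ge 2$, consider $X_9 \subset \mbP (1^8,3^l,4^8)$, where exponents denote repeated weights.
Let $x_i$, $u_j$ and $y_i$ be the variables of weight $1$, $3$ and $4$, respectively.
The member $\sum (x_i^9 + x_i y_i^2) + \sum u_j^3 = 0$ is quasi-smooth.
Transversally to their strata, the singularities of a general member have types $\frac{1}{3} (1^{16})$ and $\frac{1}{4} (1^7,3^l)$.
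These are terminal by the Reid--Tai criterion.
So we get terminal Fano varieties of dimension $l + 14$ and index $3 l + 31$.
They are birational to families of cubic hypersurfaces over $\mbP^7$.
By case (A) of Theorem \ref{mainthm1}, a very general member is not stably rational, however large $l$ is.
\end{Ex}

\begin{Rem}
Let $X$ be a very general quasi-smooth hypersurface with $a_0 = 1$ which answers either part of Question \ref{question} affirmatively.
By Theorem \ref{mainthm1}, at most seven of its weights are at most $d/7$.
So the affine equation of $X$ has degree at most $6$ in all but six of the variables.

Some hypothesis on small weights is needed to stay clear of the problem of cubics.
The range that we leave open contains $X_3 \subset \mbP^{n+1}$.
It also contains $X_6 \subset \mbP (1,1,2,\dots,2)$, which is the intersection of a cubic with a quadric of rank $3$, and the quartic double spaces $X_4 \subset \mbP (1,\dots,1,2)$.
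\end{Rem}

\begin{thebibliography}{99}

\bibitem{BBPZ}
C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang,
\emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem{CL}
A.~Chatzistamatiou and M.~Levine,
\emph{Torsion orders of complete intersections}, Algebra Number Theory \textbf{11} (2017).

\bibitem{CT}
J.-L.~Colliot-Th\'el\`ene,
\emph{Non rationalit\'e stable d'hypersurfaces cubiques sur des corps non alg\'ebriquement clos}, in: $K$-theory, Proceedings of the International Colloquium, Mumbai, 2016.

\bibitem{CTP}
J.-L.~Colliot-Th\'el\`ene and A.~Pirutka,
\emph{Hypersurfaces quartiques de dimension $3$: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem{EGFS}
P.~Engel, O.~de Gaay Fortman and S.~Schreieder,
\emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem{Esser}
L.~Esser,
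\emph{Rational weighted projective hypersurfaces}, preprint, 2024.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Hotchkiss}
J.~Hotchkiss,
\emph{The rationality problem for hypersurfaces of degree at least five}, arXiv:2610.10509.

\bibitem{Kato}
K.~Kato,
\emph{Milnor $K$-theory and the Chow group of zero cycles}, Contemp. Math. \textbf{55} (1986).

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{Kollar2}
J.~Koll\'ar,
\emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).

\bibitem{Lam}
T.~Y.~Lam,
\emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem{NO}
J.~Nicaise and J.~C.~Ottem,
\emph{Tropical degenerations and stable rationality}, Duke Math. J. \textbf{171} (2022).

\bibitem{Okada}
T.~Okada,
\emph{Stable rationality of orbifold Fano threefold hypersurfaces}, arXiv:1608.01186.

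\bibitem{Okada2}
T.~Okada,
\emph{Smooth weighted hypersurfaces that are not stably rational}, arXiv:1709.07748.

\bibitem{Schreieder}
S.~Schreieder,
\emph{Stably irrational hypersurfaces of small slopes}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem{Totaro}
B.~Totaro,
\emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem{Voisin}
C.~Voisin,
\emph{Unirational threefolds with no universal codimension $2$ cycle}, Invent. Math. \textbf{201} (2015).

\bibitem{Voisin2}
C.~Voisin,
\emph{On the universal $\CH_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. \textbf{19} (2017).

\end{thebibliography}

\end{document}
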